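\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Distribution of Transmission Eigenvalues in a Chaotic Cavity
with Two Non-Ideal Leads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint distribution of the transmission eigenvalues is derived for a
chaotic quantum dot with a tunnel barrier in each of its two leads, the
scattering matrix of the cavity being drawn from Dyson's circular ensemble.
The result is exact in all three symmetry classes ($\beta=1,2,4$), for any
numbers of channels and any channel-dependent tunnel probabilities. Earlier
solutions required either one ideal lead or single-channel leads. The
derivation rests on a product rule for the spherical functions of the
transfer-matrix group, which extends to any number of dots in series with
contacts of arbitrary widths. For $\beta=2$, all correlation functions and
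all moments of the eigenvalues are reduced to integrals whose dimension is
independent of the number of channels. Applications include the crossover
from isolated resonances to universal conductance fluctuations, and the
conductance and shot noise of coupled dots.
\end{abstract}

\maketitle

Phase-coherent conduction through a chaotic cavity is governed by the
eigenvalues $T_j$ of $t^\dagger t$, where $t$ is the transmission matrix.
The conductance, in units of $2e^2/h$, is $g=\sum_jT_j$, and the shot noise
is proportional to $\sum_jT_j(1-T_j)$. For ballistic contacts the joint
distribution of the $T_j$ was obtained from the circular ensemble by
Jalabert, Pichard, and Beenakker \cite{JPB} and by Baranger and Mello
\cite{BM}. A large body of exact results has been built on it
\cite{RMP,FS}.

Real contacts reflect part of the incident wave. The scattering matrix then
follows the Poisson kernel \cite{Poisson}, which couples the $T_j$ to the
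eigenvectors, and much less is known. Brouwer and Beenakker solved the case
of one channel per lead \cite{BB94}. For any number of channels, the joint
distribution was found by Vidal and Kanzieper for $\beta=2$ \cite{VK} and by
Jarosz, Vidal, and Kanzieper for $\beta=1,2,4$ \cite{JVK}, on condition that
{\em one of the leads is ideal}. To our knowledge this condition has not been
removed (see the recent review \cite{FS}). With two barriers, low moments can
be reached by expansion in the inverse number of channels \cite{IWZ,BB96} or
by supersymmetry \cite{VWZ,Efetov}. General moments have been obtained
semiclassically, as power series in the reflectivity, for $\beta=2$ and equal
barriers \cite{OBN}. Two dots in series with few channels have recently been
studied by simulation and with a phenomenological Brownian-motion model
\cite{DKB}.

Here we solve the problem with two arbitrary barriers. The only statistical
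input is the circular ensemble for the cavity. The main result is the joint
distribution (\ref{main}), together with its extension (\ref{chain}) to dots
in series. For $\beta=2$ we deduce all correlation functions,
Eq.~(\ref{corr}), and all moments, Eq.~(\ref{moments}). Our tool is harmonic
analysis on the transfer-matrix group. It is familiar from the theory of
disordered wires \cite{wire} and of products of random matrices \cite{KK},
and has lately been developed for invariant ensembles on $U(n,n)$ by Wang and
Wolfs \cite{WW}. We apply it to the impedance matrix of the dot, which allows
leads of different widths to be treated together.

Let the left and right leads have $n$ and $m\geq n$ channels, and let their
barriers have transmission eigenvalues $T^L_1,\dots,T^L_n$ and
$T^R_1,\dots,T^R_m$ in $(0,1]$. The cavity between the barriers belongs to
the circular orthogonal ($\beta=1$), unitary ($\beta=2$), or symplectic
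($\beta=4$) ensemble, and the barriers have the same symmetry. This model is
equivalent to the Poisson kernel \cite{Poisson}. We write
$T_j=1/(1+\lambda_j)$ for the $n$ transmission eigenvalues of the whole
system, define $\lambda^L_j$ and $\lambda^R_j$ in the same way, and set
$\Delta(x)=\prod_{i<j}(x_j-x_i)$. Without barriers the distribution is
\cite{JPB,BM,RMP}
\begin{equation}
P_0(\lambda)={\cal N}^{-1}|\Delta(\lambda)|^\beta
\prod_{j=1}^n(1+\lambda_j)^{-\nu},\qquad
\nu=1+\tfrac12\beta(n+m-1).
\label{ideal}
\end{equation}

We first collect the facts that we need about the transfer-matrix group
\cite{wire,CM}. Let $\Omega_N$ be the set of $N\times N$ reflection matrices
with $rr^\dagger<1$, symmetric for $\beta=1$ and self-dual for $\beta=4$.
(For $\beta=4$ we use quaternion determinants and count each Kramers pair
once.) A scatterer with transfer matrix $M$, placed in front of $r$, changes
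it into a new reflection matrix $M\cdot r$. The matrices $M$ form the group
$Sp(2N,\mathbb R)$, $U(N,N)$, or $SO^*(4N)$. Reflectionless scatterers form
the compact subgroup $K_N$ of ``rotations'' $U\cdot r=wrw'$. Here $w$ and
$w'$ are unitary, and $w'$ is the transpose of $w$ for $\beta=1$ and its dual
for $\beta=4$. The quotient of the two groups is the symmetric space
$\Omega_N$, with root system $C_N$ and multiplicities $\beta$ and $1$. Its
radial coordinates $\lambda_j$ are defined by the eigenvalues
$1/(1+\lambda_j)$ of $1-rr^\dagger$, and the radial part of the invariant
measure is $|\Delta(\lambda)|^\beta d\lambda$. The points $M\cdot0$ and
$M^{-1}\cdot0$ have the same radial coordinates.

To each $r$ we associate the impedance matrix
\begin{equation}
Z=\frac{1+r}{1-r}=Y+iW,\qquad
Y=(1-r)^{-1}(1-rr^\dagger)(1-r^\dagger)^{-1}.
\label{Z}
\end{equation}
The matrices $Y$ and $W$ are real, complex, or quaternion Hermitian, and
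$r\in\Omega_N$ is equivalent to $Y>0$. Let $y_j$ be the upper-left
$j\times j$ minor of $Y(U\cdot r)$, with $y_0=1$. Harish-Chandra's spherical
function is the Haar average
\begin{equation}
\varphi_\sigma(r)=\int_{K_N}dU\prod_{j=1}^N
\left(\frac{y_j}{y_{j-1}}\right)^{\sigma_j-\sigma^0_j},\qquad
\sigma^0_j=-\tfrac12\beta(j-1).
\label{phi}
\end{equation}
It depends only on the radial coordinates, so we also write
$\varphi_\sigma(\lambda)$. It is the Heckman--Opdam hypergeometric function
of this root system \cite{HO}, normalized to $\varphi_\sigma(0)=1$. We adopt
the convention that {\em a vector $\sigma$ with fewer than $N$ entries is
completed by $\sigma_j=\sigma^0_j$}. Three standard properties will be used
\cite{Helgason}.

(i) The product formula
$\int dU\,\varphi_\sigma(MU\cdot r)=\varphi_\sigma(M\cdot0)\,\varphi_\sigma(r)$.

(ii) Invariance under each reflection $\sigma_j\to1-\sigma_j$. This implies
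\begin{equation}
|\varphi_\sigma|\leq1\quad\text{if}\quad
\sigma_j^0\leq{\rm Re}\,\sigma_j\leq1-\sigma_j^0\ \text{ for all }j.
\label{bound}
\end{equation}
Indeed, $|\varphi_\sigma|\leq\varphi_{{\rm Re}\,\sigma}$ by Eq.~(\ref{phi}),
and the right-hand side is convex in ${\rm Re}\,\sigma$ and equals $1$ at the
corners of the box.

(iii) The inversion formula. Put $N=n$ and $\sigma_j=\frac12+ik_j$ with
$k_j>0$, and define
\begin{equation}
d\omega(k)=\prod_{i<j}c_\beta(k_i-k_j)\,c_\beta(k_i+k_j)\prod_{j=1}^nd\mu(k_j),
\qquad d\mu(k)=2k\tanh(\pi k)\,dk,
\label{plancherel}
\end{equation}
where $c_1(x)=x\tanh\pi x$, $c_2(x)=x^2$, and $c_4(x)=x^2(1+x^2)$. Suppose
that $f(\lambda)$ is continuous and integrable on $\Omega_n$, and that
$\hat f=\int f\varphi_\sigma|\Delta|^\beta d\lambda$ is integrable with
respect to $d\omega$. Then $f=C\int d\omega\,\hat f\varphi_\sigma$, where $C$
depends only on $n$ and $\beta$.

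We now compute the ensemble average of $\varphi_\sigma(\lambda)$ for
$\sigma\in\mathbb C^n$, beginning with the cavity alone. Set
$d=1+\frac12\beta(n-1)$, so that $\nu=d+\frac12\beta m$. The invariant measure
on $\Omega_n$ is proportional to $(\det Y)^{-2d}\,dY\,dW$, and
$\prod_j(1+\lambda_j)^{-1}=4^n\det Y/|\det(1+Z)|^2$. The substitution
$W=(1+Y)^{1/2}W'(1+Y)^{1/2}$ has Jacobian $\det(1+Y)^d$. After integration
over $W'$, Eq.~(\ref{ideal}) therefore gives $Y$ a density proportional to
$(\det Y)^{\nu-2d}\det(1+Y)^{d-2\nu}$. The beta integral over positive
matrices \cite{FK} reads
\begin{equation}
\int_{Y>0}\!dY\,\frac{(\det Y)^{a-d}}{\det(1+Y)^{a+b}}
\prod_{j=1}^n\left(\frac{y_j}{y_{j-1}}\right)^{s_j}\propto
\prod_{j=1}^n\Gamma\big(a+s_j-\tfrac\beta2(j-1)\big)\,
\Gamma\big(b-s_j-\tfrac\beta2(n-j)\big).
\end{equation}
The constant is independent of $s$, and the integral converges absolutely
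when all arguments on the right have positive real part. Taking
$a=\beta m/2$, $b=\nu$, and $s=\sigma-\sigma^0$, we obtain
\begin{equation}
\int P_0\,\varphi_\sigma\,d\lambda=B_m(\sigma),\qquad
B_N(\sigma)\equiv\prod_j
\frac{\Gamma(\frac{\beta N}2+\sigma_j)\,\Gamma(\frac{\beta N}2+1-\sigma_j)}
{\Gamma(\frac{\beta N}2+\sigma^0_j)\,\Gamma(\frac{\beta N}2+1-\sigma^0_j)},
\label{B}
\end{equation}
for $-\beta m/2<{\rm Re}\,\sigma_j<1+\beta m/2$. In mathematics this product
is known as the spectrum of the Berezin transform \cite{UU}.

Next we attach the right barrier. The polar decomposition \cite{RMP}
represents the cavity by a rotation in $K_n$ on the left and a rotation in
$K_m$ on the right. Between them are $n$ single-channel scatterers, together
with $m-n$ mirrors of reflection amplitude $1$ that close the remaining
channels on the right. By the invariance of the circular ensemble, the two
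rotations may be taken Haar distributed, independent of each other and of the
eigenvalues. Let $\varrho\in\Omega_m$ be the reflection matrix of the right
barrier, seen from inside through the right rotation. Divide it into blocks
of sizes $n$ and $m-n$. Summing over multiple reflections at the mirrors, we
find that the $n$ open channels face the reflection matrix
\begin{equation}
r_e=\varrho_{11}+\varrho_{12}(1-\varrho_{22})^{-1}\varrho_{21}.
\label{re}
\end{equation}
Thus $1-r_e$ is a Schur complement of $1-\varrho$, and
$(1-r_e)^{-1}=[(1-\varrho)^{-1}]_{11}$. Since $Z=2(1-r)^{-1}-1$, closing
channels simply truncates the impedance matrix:
\begin{equation}
Z(r_e)=Z(\varrho)_{11}.
\end{equation}
In particular $r_e\in\Omega_n$, and the minors $y_1,\dots,y_n$ are the same
for $r_e$ as for $\varrho$. The map (\ref{re}) commutes with
$K_n\subset K_m$, so the distribution of $r_e$ is rotation invariant. The
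integral over $K_n$ in Eq.~(\ref{phi}) is then redundant under the average,
which leaves
\begin{equation}
\langle\varphi_\sigma(r_e)\rangle=
\Big\langle\prod_{j=1}^n(y_j/y_{j-1})^{\sigma_j-\sigma_j^0}\Big\rangle
=\varphi_\sigma(\lambda^R).
\label{trunc}
\end{equation}
The last expression is the spherical function of $m$ variables, with $\sigma$
completed according to our convention.

Finally we attach the left barrier, with transfer matrix $M_L$. The
reflection matrix of the whole system is $M_LM_0\cdot r_e$, where $M_0$
describes the $n$ open channels of the cavity. The matrix $M_0$ is
independent of $r_e$, has radial distribution (\ref{ideal}), and is rotation
invariant on the left. It may also be taken invariant on the right, because
$r_e$ is invariant. Two applications of (i), with Eqs.~(\ref{B}) and
(\ref{trunc}), give
\begin{equation}
\langle\varphi_\sigma(\lambda)\rangle=
B_m(\sigma)\,\varphi_\sigma(\lambda^L)\,\varphi_\sigma(\lambda^R).
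\label{factor}
\end{equation}
This holds in the same strip as Eq.~(\ref{B}). The order of integration is
immaterial, since replacing $\sigma$ by its real part makes all integrands
positive and leaves the result finite.

To obtain the distribution itself, we apply (iii) to
$f_0={\cal N}^{-1}\prod_j(1+\lambda_j)^{-\nu}$, which is the density of $M_0$
with respect to the Haar measure. Its transform $B_m$ decays exponentially in
$k$, so $f_0=C\int d\omega\,B_m\varphi_\sigma$. Writing $r_e=M_e\cdot0$, the
product $M=M_LM_0M_e$ has density
$\langle f_0(M_L^{-1}MM_e^{-1})\rangle$. Its radial distribution is
$|\Delta(\lambda)|^\beta$ times the average of this density over
$M\to UMU'$. By (i), that average turns $\varphi_\sigma$ into
$\varphi_\sigma(\lambda^L)\varphi_\sigma(\lambda)
\langle\varphi_\sigma(r_e)\rangle$. The bound (\ref{bound}) allows us to
perform it under the integral over $k$.

The constant follows from the value of $f_0$ at $\lambda=0$, which gives
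$C^{-1}={\cal N}\int d\omega\,B_m$ for every $m$. Let $a=\beta m/2\to\infty$,
and substitute $\lambda_j=x_j/a$ in ${\cal N}$ and $k_j^2=ax_j$ in the
integral. Both $\prod_j(1+\lambda_j)^{-\nu}$ and $B_m$ tend to
$\exp(-\sum_jx_j)$. The two factors are asymptotic to $a^{-nd}I$ and
$a^{nd}I$, so that $C=I^{-2}$, with the Laguerre--Selberg integral
\begin{equation}
I=\int_0^\infty\!d^nx\,|\Delta(x)|^\beta e^{-\sum_jx_j}
=\prod_{j=1}^n\frac{\Gamma(1+\frac\beta2(j-1))\,\Gamma(1+\frac\beta2j)}
{\Gamma(1+\frac\beta2)}.
\end{equation}
The normalized joint distribution of the unordered $\lambda_j$ is therefore
\begin{equation}
\boxed{\;
P(\lambda)=\frac{|\Delta(\lambda)|^\beta}{I^2}\int d\omega(k)\,
B_m(\sigma)\,\varphi_\sigma(\lambda)\,\varphi_\sigma(\lambda^L)\,
\varphi_\sigma(\lambda^R),\qquad \sigma_j=\tfrac12+ik_j.\;}
\label{main}
\end{equation}
The $n$-fold integral converges exponentially, uniformly in $\lambda$,
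$\lambda^L$, and $\lambda^R$.

Each barrier enters Eq.~(\ref{main}) through a single factor, which equals
$1$ for an ideal lead. Omitting both factors gives back Eq.~(\ref{ideal}).
Omitting one gives an integral representation of the distribution of
Refs.~\cite{VK,JVK}. For $n=m$ the formula shows that
$P/|\Delta(\lambda)|^\beta$ is symmetric under all permutations of the three
sets $\lambda$, $\lambda^L$, $\lambda^R$. The exact distribution for a
disordered wire \cite{wire} has the same structure, with a Gaussian in $k$ in
place of $B_m$.

To treat dots in series, we assign to any set of $N$ eigenvalues the function
$\chi_\sigma(\lambda)=B_N(\sigma)\varphi_\sigma(\lambda)$. It is unaffected
by the completion of $\sigma$. Equation~(\ref{factor}) becomes
$\langle\chi_\sigma(\lambda)\rangle=
\chi_\sigma(\lambda^L)\chi_\sigma(\lambda^R)$, in which it no longer matters
which lead is the wider. Consider now $J$ independent cavities in series,
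with $J+1$ contacts. Contact $i$ has $N_i$ channels and barrier variables
$\lambda^{(i)}$, and $n=\min_iN_i$. Then
\begin{equation}
\langle\chi_\sigma(\lambda)\rangle=\prod_{i=0}^J\chi_\sigma(\lambda^{(i)}),
\qquad -\tfrac12\beta n<{\rm Re}\,\sigma_j<1+\tfrac12\beta n,
\label{chain}
\end{equation}
and $P(\lambda)$ is given by Eq.~(\ref{main}) with
$B_m\varphi_\sigma(\lambda^L)\varphi_\sigma(\lambda^R)$ replaced by
$B_n^{-1}\prod_i\chi_\sigma(\lambda^{(i)})$.

The proof is by induction on $J$. The part of the chain to the right of the
first cavity has $n'=\min_{i\geq1}N_i$ non-zero transmission eigenvalues,
with variables $\lambda'$. Up to a rotation, which the first cavity absorbs,
it acts as a barrier with $n'$ channels together with $N_1-n'$ mirrors.
Closing channels of the cavity by mirrors, as in Eq.~(\ref{re}), almost
surely leaves a smaller unitary scattering matrix of the same symmetry. Its
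distribution is invariant under all rotations of the remaining channels, so
it is again the circular ensemble. Hence, at fixed $\lambda'$, the results
for one dot apply with widths $N_0$ and $n'$. It remains to average
$\chi_\sigma(\lambda')$, and this is done by the induction hypothesis with
$\sigma$ completed to length $n'$.

We turn to transport properties in a magnetic field ($\beta=2$). Here
$\sigma^0=(0,-1,-2,\dots)$, and the spherical function is a determinant of
Legendre functions \cite{BK},
\begin{equation}
\varphi_\sigma(\lambda)=\Big(\prod_{j=0}^{N-1}j!^2\Big)
\frac{{\sf D}_\sigma(\lambda)}{\Delta(z)\Delta(\lambda)},\qquad
{\sf D}_\sigma(\lambda)=\det\big[P_{-\sigma_i}(1+2\lambda_j)\big]_{i,j=1}^N,
\qquad z_i=\sigma_i(\sigma_i-1).
\label{BKformula}
\end{equation}
Coinciding arguments are understood as limits. Up to a constant depending
only on $n$ and $m$, Eq.~(\ref{main}) becomes
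\begin{equation}
P(\lambda)\propto\frac{\Delta(\lambda)}{\Delta(\lambda^L)\Delta(\lambda^R)}
\int\prod_{j=1}^nd\mu(k_j)\,|\Gamma(n+\tfrac12+ik_j)|^2\;
\frac{{\sf D}_\sigma(\lambda)\,{\sf D}_\sigma(\lambda^L)\,
{\sf D}_\sigma(\lambda^R)}{\Delta(k^2)}.
\end{equation}
With one ideal lead, the Vandermonde factors in $k$ cancel in
Eq.~(\ref{main}) and the integral collapses to a single determinant, as in
Ref.~\cite{VK}. With two barriers one such factor survives in the
denominator. The correlation functions and moments can nevertheless be found
in closed form.

For any set of $N$ transmission eigenvalues, define
\begin{equation}
F(u,v)=\frac1{u+v}\Bigg[1-\prod_{j=1}^N\frac{1-vT_j}{1+uT_j}\Bigg]
=\sum_{a,b\geq0}(-u)^a(-v)^b\,s_{(a|b)}(T).
\label{F}
\end{equation}
The second form is the Taylor expansion in Schur polynomials of hook shape,
in Frobenius notation \cite{Macdonald}. The product is the channel factor of
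the supersymmetry method \cite{VWZ}. As in that method \cite{superFourier},
we expand in the functions $p_k(u)=P_{-1/2+ik}(1+2u)$ and $P_l(1-2v)$, with
$l=0,1,\dots$. They are eigenfunctions of
\begin{equation}
{\cal D}_u=-\partial_u\,u(1+u)\,\partial_u,\qquad
{\cal D}_v=-\partial_v\,v(1-v)\,\partial_v,
\end{equation}
with eigenvalues $\xi=k^2+\frac14$ and $\eta=l(l+1)$. The Mehler--Fock
\cite{Lebedev} and Legendre transforms give the unitary pair
\begin{equation}
\tilde F(k,l)=\int_0^\infty\!\!du\int_0^1\!dv\,p_k(u)P_l(1-2v)F(u,v),\qquad
F(u,v)=\sum_l(2l+1)\!\int\!d\mu(k)\,p_k(u)P_l(1-2v)\tilde F(k,l).
\label{MF}
\end{equation}
Since $F$ is a polynomial of degree $N-1$ in $v$, its transform vanishes for
$l\geq N$. Choose distinct $l_1,\dots,l_q<N$, and let $\sigma$ be obtained
from $\sigma^0$ by replacing each entry $-l_j$ by $\frac12+ik_j$. We claim the
following identity between $q\times q$ determinants:
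\begin{equation}
\det\big[\tilde F(k_i,l_j)\big]=\chi_\sigma(\lambda)\,
\det\big[(\xi_i+\eta_j)^{-1}\big].
\label{key}
\end{equation}

By continuity it suffices to prove this for distinct $\lambda_j$. Let
$\sum_{l<N}\alpha_l(k)P_l(1+2x)$ be the polynomial that interpolates $p_k(x)$
at $x=\lambda_1,\dots,\lambda_N$. In ${\sf D}_\sigma$, the row with index
$\frac12+ik$ is a combination of the rows of ${\sf D}_{\sigma^0}$ with
coefficients $\alpha_l(k)$. The same holds in the Vandermonde determinant
$\Delta(z)$, with the Lagrange coefficients
\begin{equation}
\ell_l(k)=\prod_{\substack{j=0\\ j\neq l}}^{N-1}
\frac{\xi+j(j+1)}{j(j+1)-\eta}
=\frac1{\gamma_l(k)}\,
\frac{|\Gamma(N+\frac12+ik)|^2}{(N+l)!\,(N-l-1)!\,(\xi+\eta)},\qquad
\gamma_l(k)\equiv\frac{(-1)^l\pi}{(2l+1)\cosh\pi k}.
\label{ell}
\end{equation}
Since $\varphi_{\sigma^0}=1$, Eq.~(\ref{BKformula}) gives
$\varphi_\sigma=\det[\alpha_{l_j}(k_i)]/\det[\ell_{l_j}(k_i)]$. To find
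$\alpha_l$ we use Mehler's integral \cite{Lebedev},
\begin{equation}
\int_0^\infty\frac{p_k(u)\,du}{1+x+u}=\frac{\pi}{\cosh\pi k}\,p_k(x).
\end{equation}
The product in Eq.~(\ref{F}) vanishes at $v=1+\lambda_j$, so $F(u,1+x)$ is the
polynomial in $x$ that interpolates $1/(1+x+u)$ at the $\lambda_j$.
Consequently
\begin{equation}
\int_0^\infty du\,p_k(u)F(u,v)=\frac{\pi}{\cosh\pi k}
\sum_l\alpha_l(k)P_l(2v-1),\qquad\text{that is,}\qquad
\tilde F(k,l)=\gamma_l(k)\,\alpha_l(k).
\label{alpha}
\end{equation}
The factor $\gamma_l(k)$ is a function of $k$ times a function of $l$, so it
cancels in the ratio of determinants. The gamma functions and factorials in
Eq.~(\ref{ell}) combine into $B_N(\sigma)$. This proves Eq.~(\ref{key}).

For $q=1$, Eqs.~(\ref{key}) and (\ref{bound}) bound $|\tilde F(k,l)|$ by
$e^{-\pi k}$ times a polynomial in $k$, uniformly in the $T_j$. This
justifies the interchanges of averages, integrals, and derivatives below. Let
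$F_L$ and $F_R$ denote the function (\ref{F}) formed from the tunnel
probabilities of the two barriers. The product rule (\ref{chain}) now reads
\begin{equation}
\Phi(k,l)\equiv\big\langle\det[\tilde F(k_i,l_j)]\big\rangle=
\frac{\det[\tilde F_L(k_i,l_j)]\,\det[\tilde F_R(k_i,l_j)]}
{\det[(\xi_i+\eta_j)^{-1}]}.
\label{Phi}
\end{equation}
Both sides vanish if some $l_j\geq n$. For $J$ dots in series, the numerator
has one determinant per contact and the denominator is raised to the power
$J$.

The correlation functions follow from Eq.~(\ref{Phi}). Let $f$ be smooth with
compact support. Multiplication by $f$, acting on functions defined at the
$n$ points $\lambda_j$, has eigenvalues $f(\lambda_j)$. In the basis
$P_l(1+2x)$, $l<n$, its matrix elements are
$\int d\mu(k)\,\alpha_{l'}(k)\int dx\,f(x)P_l(1+2x)p_k(x)$, as one sees by
expanding $fP_l$ in the $p_k$. The sum of the principal minors of order $q$
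equals $\sum_{j_1<\dots<j_q}f(\lambda_{j_1})\cdots f(\lambda_{j_q})$. We
average this identity using Eqs.~(\ref{alpha}) and (\ref{Phi}). Since $f$ is
arbitrary, the $q$-point correlation function is
\begin{equation}
\rho_q(\lambda_1,\dots,\lambda_q)=
\sum_{\substack{l_1,\dots,l_q=0\\ \text{distinct}}}^{n-1}\int
\prod_{j=1}^q\left[d\mu(k_j)\,
\frac{p_{k_j}(\lambda_j)\,P_{l_j}(1+2\lambda_j)}{\gamma_{l_j}(k_j)}\right]
\Phi(k,l).
\label{corr}
\end{equation}
The cases $q=1,2$ determine the mean and variance of any linear statistic.

Moments of conductance and shot noise are finite linear combinations of
averages of Schur polynomials $s_\kappa(T)$. For a partition
$\kappa=(a_1,\dots,a_q|b_1,\dots,b_q)$, Giambelli's formula states that
$s_\kappa=\det[s_{(a_i|b_j)}]$ \cite{Macdonald}. The coefficient of $(-u)^a$
in $p_k(u)$ and that of $(-v)^b$ in $P_l(1-2v)$ are
\begin{equation}
A_a(\xi)=\frac1{a!^2}\prod_{i=0}^{a-1}[\xi+i(i+1)],\qquad
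A'_b(\eta)=\frac1{b!^2}\prod_{i=0}^{b-1}[\eta-i(i+1)].
\end{equation}
Equations~(\ref{F}) and (\ref{MF}) therefore give
\begin{equation}
s_{(a|b)}(T)=\sum_l(2l+1)\int d\mu(k)\,A_a(\xi)A'_b(\eta)\,\tilde F(k,l).
\label{hook}
\end{equation}
We insert this into Giambelli's formula, apply the Cauchy--Binet identity in
both $k$ and $l$, and average by means of Eq.~(\ref{Phi}). The denominator of
Eq.~(\ref{Phi}) is the Cauchy determinant
$\Delta(\xi)\Delta(\eta)/\prod_{i,j}(\xi_i+\eta_j)$. The two determinants in
its numerator thus appear with the weight
\begin{equation}
Q_\kappa(\xi,\eta)=\frac1{q!^2}\,
\frac{\det[A_{a_i}(\xi_j)]}{\Delta(\xi)}\,
\frac{\det[A'_{b_i}(\eta_j)]}{\Delta(\eta)}\prod_{i,j=1}^q(\xi_i+\eta_j).
\end{equation}
This weight is a {\em polynomial}, because antisymmetric polynomials are
divisible by $\Delta$. Parseval's identity then returns us to the variables
$u$ and $v$:
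\begin{equation}
\langle s_\kappa(T)\rangle=\int_0^\infty\!d^qu\int_0^1\!d^qv\;
\det[F_L(u_i,v_j)]\;Q_\kappa({\cal D}_u,{\cal D}_v)\,\det[F_R(u_i,v_j)].
\label{moments}
\end{equation}
Every moment is thereby an integral of an explicit rational function, for any
two barriers. Its dimension is $2q\leq2\sqrt{|\kappa|}$, whatever the number
of channels. In particular, let $H=({\cal D}_u+{\cal D}_v)F$. Since
$g^2=s_{(1|0)}+s_{(0|1)}$ and $\sum_jT_j^2=s_{(1|0)}-s_{(0|1)}$, we have
\begin{equation}
\langle g\rangle=\iint F_LH_R,\qquad
\langle g^2\rangle=\iint H_LH_R,\qquad
\Big\langle\sum_jT_j^2\Big\rangle=\iint H_R\,({\cal D}_u-{\cal D}_v)F_L,
\label{low}
\end{equation}
with integration over $u>0$ and $0<v<1$. An ideal lead with $N$ channels has
$H=N^2(1-v)^{N-1}(1+u)^{-N-1}$. Two such leads give
$\langle g^2\rangle=n^2m^2/[(n+m)^2-1]$, which is the known value \cite{RMP}.
We illustrate the use of these formulas in two further situations.

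The first is a dot with many weakly transmitting channels. Let all tunnel
probabilities tend to zero at fixed barrier conductances $g_L=\sum_jT^L_j$
and $g_R=\sum_jT_j^R$. Then
\begin{equation}
F_L\to\int_0^{g_L}ds\,e^{-s(u+v)},\qquad
H_L\to g_L^2\,(1+u-v)\,e^{-g_L(u+v)},
\end{equation}
and likewise on the right. The convergence in Eq.~(\ref{low}) is dominated,
because the product in Eq.~(\ref{F}) is at most
$(1+\epsilon u)^{-g_L/\epsilon}$ once all $T_j^L\leq\epsilon$. The required
integrals are $\iint(1+u-v)e^{-s(u+v)}=s^{-2}$ and
$\iint(1+u-v)^2e^{-s(u+v)}=s^{-2}+2s^{-4}(1-e^{-s})$. They yield
\begin{equation}
\langle g\rangle=\frac{g_Lg_R}{g_L+g_R},\qquad
{\rm Var}\,g=\frac{2g_L^2g_R^2}{(g_L+g_R)^4}\left(1-e^{-g_L-g_R}\right).
\end{equation}
The mean follows the classical series law at all couplings. The variance
crosses over from the value $2g_L^2g_R^2/(g_L+g_R)^3$ for isolated
resonances to the universal value, which is $1/8$ for $g_L=g_R\gg1$
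\cite{IWZ,BB96}. Such low moments are also within reach of supersymmetry
\cite{VWZ,Efetov,superFourier}, and we present this limit as an illustration
without a claim of priority.

The second is a chain of dots with ideal contacts of widths
$N_0,\dots,N_J$. Now $\chi_\sigma=B_{N_i}(\sigma)$ for each contact, and
Eqs.~(\ref{chain}), (\ref{key}), and (\ref{hook}) give
\begin{equation}
\Big\{\langle g\rangle,\ \langle g^2\rangle,\
\Big\langle\sum_jT_j^2\Big\rangle\Big\}
=\sum_{l=0}^{n-1}(2l+1)\int d\mu(k)
\Big\{\frac1{\xi+\eta},\ 1,\ \frac{\xi-\eta}{\xi+\eta}\Big\}
\prod_{i=0}^J\frac{|\Gamma(N_i+\frac12+ik)|^2}{(N_i+l)!\,(N_i-l-1)!}.
\end{equation}
For $J=2$ these are exact results, with no adjustable parameter, for the
double-dot matrix model simulated in Ref.~\cite{DKB}. As a check, three
single-channel contacts give $\langle g\rangle=\pi^2/3-3$. The same number is
obtained by averaging $T_1T_2/(T_1+T_2-T_1T_2)$, the phase-averaged
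transmission of two scatterers, over uniform $T_1$ and $T_2$.

When all contacts have a single channel, $\varphi_\sigma=p_k$ in every
symmetry class. Equations~(\ref{main}) and (\ref{chain}) then express the
full conductance distribution of $J$ dots as one integral,
\begin{equation}
P(g)=\frac1{g^2}\int d\mu(k)
\left[\frac{|\Gamma(\frac{1+\beta}2+ik)|^2}
{\Gamma(\frac\beta2)\,\Gamma(1+\frac\beta2)}\right]^J
p_k\Big(\frac1g-1\Big)\prod_{i=0}^Jp_k(\lambda^{(i)}),\qquad 0<g\leq1.
\end{equation}
For $J=1$ this is another representation of the distribution of
Ref.~\cite{BB94}, and with ideal contacts it reduces to the law
$P(g)=\frac12\beta g^{-1+\beta/2}$ of Refs.~\cite{JPB,BM}.

To summarize, the spherical transform of the transmission-eigenvalue
distribution of a chaotic dot factorizes over its contacts, even when they
differ in width. This determines the joint distribution for two non-ideal
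leads, and for any chain of dots, in all three symmetry classes. For
$\beta=2$ it also gives all correlation functions and moments as
low-dimensional integrals. For $\beta=1$ and $4$ we have not obtained such a
reduction, since the determinant (\ref{BKformula}) is not available, and
averages must be computed from the $n$-fold integral (\ref{main}).

\end{document}
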